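\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GC}{G_{\C}}
\newcommand{\red}{/\!\!/}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\ind}{\operatorname{ind}}

\title{Equivariant Floer homology and singular symplectic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Sampietro Christ proved that equivariant Lagrangian Floer homology is the Floer homology of the symplectic reduction when the group acts freely on the zero level of the moment map. We extend this theorem to a large class of singular reductions, for every compact Lie group. Provided that the action is free on the Lagrangians, equivariant Floer homology over the Novikov ring is computed by holomorphic strips in an explicit smooth open subset of the reduction. This subset consists of the free locus and of certain divisors, which are selected by a parity rule.
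\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act on a symplectic manifold $(X,\omega)$ with moment map $\mu$, and let $L_0,L_1\subset\mu^{-1}(0)$ be invariant Lagrangians. Cazassus \cite{Caz} attached an equivariant Floer homology to these data. It is meant to replace the Floer homology of the quotients $\oL_j=L_j/G$ in the reduction $X\red G=\mu^{-1}(0)/G$, which is usually a singular space. He conjectured that the two agree when $G$ acts freely on $\mu^{-1}(0)$, and Sampietro Christ \cite{SC} proved this over the Novikov ring. That theorem leaves open the case for which the invariant was designed. In this paper we identify the invariant with a Floer homology of the reduction when the reduction is singular.

The free case has been studied from several sides. Daemi and Fukaya \cite{DF} announced an equivalence of Fukaya categories. Lau, Leung and Li \cite{LLL} proved an isomorphism of Floer cohomologies deformed by bounding cochains. Choa, Hu, Lau and Li \cite{CHLL} constructed a fully faithful functor between wrapped categories, and Kim \cite{Kim} matched holomorphic discs before and after taking a GIT quotient.

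Much less is known at a singular level. For torus actions with nodal singularities, Lekili and Segal \cite{LS} conjectured that the equivariant theory is the Floer theory of the smooth locus of the reduction. The closest result to ours is the proof of a version of this conjecture in \cite{CHLL}. It concerns circle actions on Liouville manifolds with only nodal singularities, and Lagrangians of disc type near the nodes. We treat all compact groups and many other singularities, including orbifold and non-abelian ones, for which we know of no earlier comparison theorem. On the other hand, our Lagrangians are closed and avoid the singular set, so our result does not contain that of \cite{CHLL}.

\subsection{Statement of the main result}
We work over the Novikov ring $\Lambda_0$ with ground field $\Z_2$. The fundamental vector fields satisfy $\omega(X_\xi,\cdot)=d\langle\mu,\xi\rangle$. Components of $X$ that miss $L_0$ play no role and are discarded. The first two hypotheses come from \cite{SC}.
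\begin{itemize}
\item[(RE)] The Lagrangians are closed and $\omega\cdot\pi_2(X,L_j)=0$.
\item[(GC)] There are an invariant tame almost complex structure $J_C$, compatible outside a compact set, and an invariant proper function $\rho:X\to[0,\infty)$ which is weakly $J_C$-plurisubharmonic on $X$, such that $d\rho(J_CX_\xi)=\langle\mu,\xi\rangle$.
\end{itemize}
Write $\mu^{-1}(0)=P\sqcup\Sigma$, where $P$ is the set of points with trivial stabilizer. The hypothesis of \cite{SC} is $\Sigma=\emptyset$. We replace it by three weaker ones.
\begin{itemize}
\item[(F)] $P$ contains $L_0\cup L_1$ and is dense in $\mu^{-1}(0)$.
\item[(K)] Either the action on $\mu^{-1}(0)$ is locally free, or $X$ is Stein near $\Sigma$ in the following sense. There is a Stein manifold $(N,J_N)$ with a holomorphic $\GC$-action and a $G$-invariant strictly plurisubharmonic exhaustion $\rho_N$. An invariant neighbourhood of $\Sigma$ is equivariantly identified with an open subset of $N$, so that $\omega=-d(d\rho_N\circ J_N)$ and $\langle\mu,\xi\rangle=d\rho_N(J_NX_\xi)$ there, and so that $J_C=J_N$ outside a compact subset of $X$.
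\end{itemize}
Hypothesis (K) holds when $X$ is a smooth affine $\GC$-variety with its usual K\"ahler structure. It also holds for any $X$ such that $\Sigma$ is a finite union of orbits, by the local normal form \cite[\S2]{SL}. In that case $N$ is the disjoint union of the affine varieties $\GC\times_{(G_x)_\C}V_x$, where $V_x=(\g\cdot x)^\omega/\g\cdot x$ is the symplectic slice.

We say that $x\in\mu^{-1}(0)$ has \emph{type $1$} if $x\in P$. It has \emph{type $n\geq2$} if $G_x$ is the diagonal torus of $SU(n)$ and $V_x$ is the sum of $\C^n$ and a trivial representation. Nodes are the points of type $2$. Near an orbit of type $n\geq 2$ the reduction is a complex manifold, in which the orbits of type $n$ form a smooth divisor $D_n=\{x_1\cdots x_n=0\}$. A vector of $V_x$ is \emph{exceptional} if the closure of its $(G_x)_\C$-orbit meets the zero level of $V_x$ at points which are not of type $n$ for any $n\geq1$.
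\begin{itemize}
\item[(S)] For all $x\in\Sigma$, the exceptional vectors have complex codimension at least $2$ in $V_x$.
\end{itemize}
For example, (S) allows:
\begin{itemize}
\item every orbifold whose singular strata have real codimension at least $4$;
\item circle actions with $p$ weights $1$ and $q$ weights $-1$, if $p=q=1$ or $p,q\geq2$;
\item the representations $(\C^2)^k$ of $SU(2)$ with $k\geq3$.
\end{itemize}
The space in which we count strips is the manifold
$$Y=P/G\ \cup D_3\cup D_5\cup\cdots\ \subset X\red G.$$
When no $D_n$ with odd $n\geq 3$ occurs, $Y$ is just the free locus.

\begin{theorem}\label{main}
Assume (RE), (GC), (F), (K) and (S), and let $L_0,L_1$ intersect cleanly. Then the Floer homology of $\oL_0$ and $\oL_1$ in $Y$ is well defined, and
$$FH^G_*(L_0,L_1;\Lambda_0)\cong FH_*(Y;\oL_0,\oL_1;\Lambda_0).$$
\end{theorem}

If $\oL_0$ and $\oL_1$ are transverse, the right-hand side is the homology of the complex counting rigid strips in $Y$. In the clean case it is the limit under small perturbations (Section \ref{sec:reduced}). Since $Y$ need be neither compact nor convex, the existence of this homology is part of the statement. Without (S) we still obtain a finite complex computing $FH^G_*$ (Theorem \ref{stack}).

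\begin{obs}
If $\Sigma=\emptyset$, then (F), (K) and (S) are automatic, $Y=X\red G$, and we recover \cite[Theorem 1]{SC}. Two comments on (GC) are needed here.

First, the definition of convexity in \cite{SC} asks for plurisubharmonicity only outside a compact set. However, the convexity of the Borel spaces is deduced there from that of $\rho+|p|^2$ on $X\times T^*EG_n$, and this requires $\rho$ to be plurisubharmonic everywhere. We have stated the hypothesis in the form in which it is used.

Second, compact $X$ is covered by $\rho=0$. Indeed, let $\xi$ generate a circle. Rotating a path from an extremum $x$ of $\langle\mu,\xi\rangle$ to $L_0$ gives a disc whose area is a nonzero multiple of $\langle\mu(x),\xi\rangle$. So (RE) forces $\mu=0$.
\end{obs}

\subsection{Strategy of proof}
The quilts of \cite{SC} have a seam on $\mu^{-1}(0)$, which is no longer a manifold, so we compare moduli spaces directly. We first show that, for an invariant almost complex structure, $FH^G_*$ is computed by $G$-orbits of strips in $X$. This count is the quasimap complex of Woodward \cite{Woo}.

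Next we embed a neighbourhood of $\mu^{-1}(0)$ in a $\GC$-manifold $\hX$. We then deform the almost complex structure of $X$ so that the strips of bounded area stay in this neighbourhood and are exactly the strips of $\hX$. This confinement is the main new step, and its estimates hold across $\Sigma$. The deformation is a symplectic version of Cheeger's \cite{Che}, and it takes the place of the adiabatic limit of Gaio and Salamon \cite{GS}.

Finally we count the lifts of a strip from the reduction to $\hX$. As in \cite{Kim}, which credits the idea to Schultz, lifts come from Donaldson's Dirichlet problem \cite{Don}. Each crossing of $D_n$ multiplies their number by $n$. For $n=2$ the resulting cancellation was observed in examples in \cite{LS}.

\subsection{Organization of the paper}
Section 2 collects the algebra, the facts we take from \cite{SC}, and the construction of $\hX$. Section 3 studies orbits of strips, and Section 4 proves the confinement. The theorem is proved in Section 5 and illustrated in Section 6.

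\section{Preliminaries}

\subsection{Algebra}
Let $C=\overline C\hat\otimes\Lambda_0$ be a completed free module with a differential $\partial$. It is \emph{gapped} if $\partial=\overline\partial+T^\hbar\partial'$ with $\hbar>0$, where the zero-energy part $\overline\partial$ is defined over $\Z_2$. We call $C$ \emph{finite} if moreover $H(\overline C,\overline\partial)$ is finite dimensional. We abbreviate $C/T^EC$ to $C/E$, and put $T^\infty=0$.

\begin{lemma}\label{alg}
Let $C$ and $C'$ be finite.
\begin{enumerate}
\item $H(C)\cong\bigoplus_i\Lambda_0/T^{\beta_i}$ for a unique sequence $\infty\geq\beta_1\geq\beta_2\geq\dots$ which is eventually zero.
\item $H(C)\cong H(C')$ if and only if $H(C/E)\cong H(C'/E)$ for all $E>0$.
\item If there are linear maps $H(C)\rightleftarrows H(C')$ whose two compositions are $T^c$, then $\beta_i\leq\beta_i'+c$ and $\beta_i'\leq\beta_i+c$.
\end{enumerate}
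\end{lemma}
\begin{proof}
The homological perturbation series converges because of the gap, so $C$ is homotopy equivalent to a free complex of finite rank. Since $\Lambda_0$ is a valuation ring, $\ker\partial$ is then a direct summand. The Smith normal form of $C/\ker\partial\to\ker\partial$ splits the complex into copies of $\Lambda_0$ and of complexes $T^\beta:\Lambda_0\to\Lambda_0$. Their contributions to $H(C/E)$ are $\Lambda_0/T^E$ and $(\Lambda_0/T^{\min(\beta,E)})^2$.

The number $\beta_i$ exceeds $b$ exactly when $T^bH(C)$ needs at least $i$ generators. This gives (1), and taking $E$ larger than all finite exponents gives (2). For (3), note that $T^{b+c}H(C)$ is a quotient of a finitely generated submodule of $T^bH(C')$. Over a valuation ring, passing to such a submodule does not increase the number of generators.
\end{proof}

A sequence of such modules \emph{converges} if each $\beta_i$ does.

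\subsection{Equivariant Floer homology}
Let $\Theta=\R\times[0,1]$. A \emph{strip} is a solution of $\partial_su+J_t\partial_tu=0$ with $u(\R\times\{j\})\subset L_j$ which converges to points of $L_0\cap L_1$ at both ends. We use the standard Fredholm theory, exponential decay and compactness for clean intersections \cite{Sch}. As usual, tame structures may be used in place of compatible ones. A family $J_t$ on $X$ is \emph{admissible} if it equals $J_C$ outside a compact set.

Let $EG_n$ be connected closed manifolds approximating $EG$. The Borel space $X_n=(X\times T^*EG_n)\red G$ fibres over $T^*BG_n$ with fibre $X$, and contains the Lagrangians $L_j^n=L_j\times_GEG_n$. The complex $FC(L_0^n,L_1^n)$ is generated by the critical points of a Morse function on $L_0^n\cap L_1^n$. Its differential counts cascades, that is, chains of strips joined by gradient lines. The increment $\alpha_n:FC(L_0^n,L_1^n)\to FC(L_0^{n+1},L_1^{n+1})$ counts cascades containing one quilted strip. The equivariant complex $FC^G$ is the completed telescope, with differential
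$$\partial(a+qb)=\partial a+\alpha b+b+q\,\partial b.$$

We take the following facts from \cite[\S\S3.2--3.4 and 5.1]{SC}; see also \cite[\S5]{Caz}.
\begin{itemize}
\item[(E1)] An invariant admissible $J_t$ on $X$ induces split data on the spaces $X_n$. For these data, strips and unperturbed increment quilts are $J_t$-strips in a fibre over the zero section. Their linearized operators are sums of the operator in the fibre and a surjective operator with kernel $TBG_n$.
\item[(E2)] There are regular data arbitrarily close to the split ones for which $FC^G$ is gapped. The zero-energy part of $\alpha_n$ is the Morse pushforward, and that of $FC^G$ computes $H^G_*(L_0\cap L_1)$. The homology $FH^G_*$ does not depend on the data.
\item[(E3)] Let $\varphi$ be the time-one map of an invariant compactly supported Hamiltonian bounded by $c$, and let $L_0\cap\varphi L_1$ be clean. Then there are linear maps in both directions between $FH^G_*(L_0,L_1;\Lambda_0)$ and $FH^G_*(L_0,\varphi L_1;\Lambda_0)$ whose compositions are $T^{10c}$.
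\end{itemize}
In \cite[\S5.1]{SC} the maps of (E3) are built after inverting $T$, from strips with moving boundary condition. By Stokes' theorem the exponent of $T$ attached to such a strip differs from its energy by at most $2c$, and by at most $4c$ in the homotopies for the compositions. Multiplying both maps by $T^{5c}$ therefore gives the form stated above.

By (F) and (E2), $FC^G$ is finite. So $H(FC^G/E)$ is also independent of the data, by Lemma \ref{alg}.

\subsection{The complexified zero level}
Identify $\g^*$ with $\g$ by an invariant inner product, and put
$$\lambda=-d\rho\circ J_C,\qquad \omega_b=\omega-d\lambda .$$
By (GC), $\lambda(X_\xi)=-\langle\mu,\xi\rangle$ and $d\lambda(v,J_Cv)\geq0$. It follows that the closed form $\omega_b$ is \emph{basic}: it is invariant and $\omega_b(X_\xi,\cdot)=0$.

We use the following results on $N$ \cite{Hei,HL,Sja}. There is a continuous $\GC$-invariant map $\pi_N:N\to N\red G$, sending a point to the unique $G$-orbit of the zero level in the closure of its $\GC$-orbit. Over the free locus it is the principal $\GC$-bundle associated with the zero level. Finally, each point $x$ of the zero level has a $\pi_N$-saturated neighbourhood which is equivariantly biholomorphic to a saturated open subset of $\GC\times_{(G_x)_\C}V_x$.

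\begin{prop}\label{hat}
Assume (GC), (F) and (K). There are a manifold $\hX$ with a $\GC$-action, an invariant almost complex structure $\hJ$ with $\hJ X_\xi=X_{i\xi}$, an invariant continuous map $\pi:\hX\to X\red G$, and a $G$-equivariant identification of a neighbourhood $U$ of $\mu^{-1}(0)$ in $X$ with an open subset of $\hX$, with the following properties.
\begin{enumerate}
\item $\pi$ extends the quotient map, $\pi^{-1}(P/G)=\GC\times_GP$, and $\hJ$ is compatible with $\omega$ along $\mu^{-1}(0)$.
\item The set $Z=\pi^{-1}(\Sigma/G)$ is nowhere dense. Locally it is either an analytic set, with $\hJ$ integrable, or a finite union of almost complex submanifolds.
\item Let $r=\overline\rho\circ\pi$, where $\overline\rho$ is induced by $\rho|_{\mu^{-1}(0)}$. For large $R$, the function $r$ is subharmonic along holomorphic curves in $\{r>R\}$, and $|\hJ-J_C|=O(|\mu|)$ on compact subsets of $U\cap\{\rho\geq R\}$.
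\item Put $\Phi_\kappa(x)=\exp(i\kappa\mu(x))\cdot x$. As $\kappa\to\infty$, the image under $\Phi_\kappa$ of a compact subset of $U\setminus\mu^{-1}(0)$ leaves every compact subset of $\hX$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider first the Stein case of (K). Choose an invariant compatible $J_1$ on $X$, equal to $J_C$ outside a compact set and to $J_N$ on an invariant neighbourhood $U_1$ of $\Sigma$. Let $O$ be the image of $U_1\cap\mu^{-1}(0)$ in $X\red G$. Glue $\pi_N^{-1}(O)$ to $\GC\times_GP$ over $O\cap P/G$. The result $\hX$ is Hausdorff, since the gluing takes place over an open cover of $X\red G$.

Send $\exp(i\xi)p$ to the image of $p\in P$ under the time-one flow of $J_1X_\xi$. This identifies neighbourhoods of $P$ in $\hX$ and in $X$, and it agrees with the chart of (K) near each point of $P\cap U_1$. The two identifications are local diffeomorphisms and restrict to the identity of $\mu^{-1}(0)$. They therefore glue to an open embedding of a thin neighbourhood $U$, which we choose with $U\cap Z\subset U_1$. On $\GC\times_GP$ let $\hJ$ be the invariant structure equal to $J_1$ along $P$. Over $O$ it agrees with $J_N$. This gives (1), and (2) follows from the slice theorem and the density of $P$.

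Outside a compact set, $\hJ=J_C$ near $\Sigma$ and along $P$. As $\mu$ is a submersion along $P$, this gives the estimate in (3). Let $\oJ$ be the reduced structure on $P/G$. Where $\overline\rho>R$, the form $-d\overline\rho\circ\oJ$ pulls back to $\lambda|_P$. Hence $r$ is weakly plurisubharmonic on $\{r>R\}\setminus Z$. Being continuous, it is plurisubharmonic across the nowhere dense analytic set $Z$.

Over $P/G$, property (4) follows from the properness of the $\GC$-action. For $x\in U_1$, the function $\tau\mapsto\rho_N(\exp(i\tau\mu(x))x)$ is convex, with derivative $|\mu(x)|^2$ at $0$. So $\rho_N(\Phi_\kappa x)\geq\rho_N(x)+\kappa|\mu(x)|^2$, which gives (4) near $Z$.

In the locally free case take $\hX=\GC\times_G\mu^{-1}(0)$ and repeat the construction with $\mu^{-1}(0)$ in place of $P$. The action is proper, $r$ is smooth, and $Z$ is locally swept out by the fixed sets of finitely many group elements.
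\end{proof}

\subsection{The reduced complex}\label{sec:reduced}
The structure $\oJ$ extends to an almost complex structure on $Y^+=P/G\cup\bigcup_{n\geq2}D_n$, integrable near the divisors. We consider families $\oJ_t$ which are compatible with $\omega_{\rm red}$ and equal to $\oJ$ outside a compact subset of $P/G$. Along $P$ we have $TX=\g_\C\cdot p\oplus(\g_\C\cdot p)^\omega$, and the second summand is identified with $T(P/G)$. So $\oJ_t$ lifts to a $\GC$-invariant family $\hJ_t$ on $\hX$, equal to $\hJ$ near $Z$.

A strip $\hat u$ in $\hX$ has its boundary and ends outside $Z$. By Proposition \ref{hat}(2) and unique continuation, $\hat u^{-1}(Z)$ is finite. The \emph{area} of $\hat u$, and of $v=\pi\hat u$, is the integral of $v^*\omega_{\rm red}$ over the complement of this set. The area of a strip in $Y^+$ is defined in the same way.

If $\oL_0\pitchfork\oL_1$, let $FC(Y)$ be the free $\Lambda_0$-module on $\oL_0\cap\oL_1$, with
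$$\partial x=\sum_vT^{\operatorname{area}(v)}\,v(+\infty).$$
The sum runs over the $\oJ_t$-strips in $Y$ of index $1$ which start at $x$, up to translation. We will prove that this is a complex for generic $\oJ_t$. Its homology is $FH_*(Y;\oL_0,\oL_1;\Lambda_0)$.

For a clean pair, we define this module as the limit of the modules of transverse pairs $(\oL_0,\varphi_\nu\oL_1)$, where $\varphi_\nu$ is generated by compactly supported Hamiltonians on $P/G$ tending to $0$. When $\Sigma=\emptyset$, the limit is the cascade homology used in \cite{SC}, by (E3) for the trivial group and Lemma \ref{alg}(3).

\section{Orbits of strips}

From now until the last step of Section \ref{sec:proof} we assume $\oL_0\pitchfork\oL_1$. Then $L_0\cap L_1$ is a finite union of free orbits. For a strip $u$ in $X$ or $\hX$, let $D_u$ be the linearized operator, with the limits allowed to move in $L_0\cap L_1$. We call $k(u)=\ind D_u-\dim G$ the \emph{index} of $u$. It is additive under breaking. The group $G\times\R$ acts freely on nonconstant strips, so a regular nonconstant strip has $k\geq1$.

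\subsection{The orbit complex}

\begin{prop}\label{orbit}
Let $J_t$ be invariant and admissible, and suppose that all $J_t$-strips of area at most $E$ are regular. Let $Q$ be the free $\Lambda_0/T^E$-module on $\oL_0\cap\oL_1$. Let $\partial_Q$ count the strips of index $1$ modulo $G\times\R$, with weight $T^{\omega(u)}$. Then only finitely many of these have area at most $E$, we have $\partial_Q^2=0$, and $H(Q)\cong H(FC^G/E)$.
\end{prop}
\begin{proof}
All curves in this proof have area at most $E$. Strips of index $1$ cannot break, and (RE) excludes bubbles. This gives the finiteness.

The components of $L_0^n\cap L_1^n$ are the manifolds $C_x^n=\pi^{-1}(x)\cap P\times_GEG_n\cong EG_n$, for $x\in\oL_0\cap\oL_1$. Define the index of a strip or increment quilt in $X_n$ as the expected dimension of the space of parametrized solutions with the same starting point. For split data this is the index $k$ of the strip in the fibre, by (E1). Moreover, the strips starting at a given point of $C_x^n$ are regular, and correspond to the $G$-orbits of strips in $X$ starting over $x$.

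Choose the regular data of (E2) close to the split data. By Gromov compactness and the implicit function theorem, we can arrange the following for every $n$.
\begin{itemize}
\item Nonconstant strips have index at least $1$.
\item Quilts have index at least $0$, and those of index $0$ have area zero.
\item The strips of index $1$ starting at a critical point of $C_x^n$ correspond, with the same areas and final components, to the terms of $\partial_Qx$.
\end{itemize}
Define $\epsilon:FC(L_0^n,L_1^n)/E\to Q$ by sending each local minimum on $C_x^n$ to $x$, and all other critical points to $0$.

We compute $\epsilon\partial p$. Morse trajectories from a point of index $1$ to the minima of its component come in pairs, so they contribute nothing. The other terms count cascades from $p$ with $m\geq1$ strips, of indices $k_1,\dots,k_m$, and with no constraint on the final point. Indeed, by regularity a rigid such cascade ends in the open stable manifold of a minimum. The space of these cascades has dimension
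$$\ind(p)+\sum_i(k_i-1)+(m-1)=\ind(p)+\sum_ik_i-1.$$
This vanishes only if $p$ is a minimum, $m=1$ and $k_1=1$. Hence $\epsilon\partial=\partial_Q\epsilon$. As $\epsilon$ is onto, $\partial_Q^2=0$.

Likewise, $\epsilon\alpha_np$ counts cascades in a space of dimension $\ind(p)+\sum k_i+k'$, where $k'$ is the index of the quilt. This vanishes only if $p$ is a minimum, there is no other strip, and the quilt has area zero. So only the Morse pushforward contributes, and $\epsilon\alpha_n=\epsilon$.

It follows that $a+qb\mapsto\epsilon(a)$ is a chain map $FC^G/E\to Q$. Its zero-energy part induces the augmentation $\bigoplus_xH_*(EG)\to\bigoplus_x\Z_2$, which is an isomorphism. Let $\hbar$ be a common gap, and filter both sides by the powers of $T^\hbar$. The filtration is finite and the graded pieces carry the zero-energy differentials. So the map is a quasi-isomorphism.
\end{proof}

\subsection{The Dirichlet problem}
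Write $\bar\partial=\partial_s+i\partial_t$. Consider maps $f:\Theta\to\g_\C$ with boundary values in $\g$ which converge to elements of $\g$ at the ends, in a Sobolev norm with small exponential weight. On this space $\bar\partial$ is surjective, with kernel the constants $\g$.

\begin{lemma}\label{dirichlet}
Let $\alpha:\Theta\to\g_\C$ decay exponentially with all its derivatives. There is a map $g:\Theta\to\GC$, converging exponentially at the ends, with $g(\partial\Theta)\subset G$ and $g^{-1}\bar\partial g=\alpha$. It is unique up to left multiplication by an element of $G$.
\end{lemma}
\begin{proof}
Cut $\alpha$ off so that it is unchanged far out on the ends and small in the weighted norm. The implicit function theorem solves the resulting equation. A gauge transformation by this solution reduces us to the case of compactly supported $\alpha$.

We may then replace $\Theta\cup\{\pm\infty\}$ by the closed disc, on which the problem is smooth and is solved in \cite{Don}. Explicitly, holomorphic $\GC$-bundles on a slightly larger disc are trivial, which gives a solution $g_0$ without boundary condition. Every smooth loop in $\GC$ factors as $\gamma_u\gamma_+$, where $\gamma_u$ is a loop in $G$ and $\gamma_+$ extends holomorphically to the disc \cite[Chapter 8]{PS}. Factor $g_0^{-1}$ on the boundary in this way and take $g=\gamma_+g_0$.

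The ratio $h$ of two solutions is holomorphic, with boundary values in $G$. Embed $G$ in a unitary group $U(d)$. The function $|h|^2+|h^{-1}|^2-2d$ is nonnegative and subharmonic, and it vanishes on the boundary. So $h$ is unitary, hence constant.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{trans}
Let $W\subset Z$ be a countable union of $\GC$-invariant submanifolds of real codimension at least $4$. After an arbitrarily small perturbation of $\oJ_t$ near $\oL_0\cap\oL_1$, all strips in $\hX$ are regular, and those of index $1$ avoid $W$.
\end{lemma}
\begin{proof}
Constant strips are regular. Let $\hat u$ be nonconstant. Then $v=\pi\hat u$ is nonconstant, by the uniqueness in Lemma \ref{dirichlet}. Call $(s,t)$ \emph{injective} if $v(s,t)$ lies in $P/G$, differs from the limits of $v$, is not in $v((\R\setminus\{s\})\times\{t\})$, and $\partial_sv(s,t)\neq0$. Such points form an open dense set by \cite[Theorem 4.3 and \S5]{FHS}. The proof given there applies to $v$: it uses only the preimages of small balls in $P/G$, together with unique continuation, which holds on the connected set $\Theta\setminus\hat u^{-1}(Z)$.

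Let $S$ be one of the submanifolds and suppose $\hat u(z_0)\in S$. We claim that
$$(\xi,\delta\oJ)\longmapsto\big(D_{\hat u}\xi+\delta\hJ\,\partial_t\hat u,\ \xi(z_0)\bmod TS\big)$$
is onto. The same argument, without the second component, gives regularity.

Let $(\eta,\nu)$ annihilate the image. Since $\hJ_t$ is $\GC$-invariant, $D_{\hat u}X_f(\hat u)=X_{\bar\partial f}(\hat u)$ for $f$ as above. Also $X_f(\hat u(z_0))\in TS$. As $\bar\partial$ is onto, $\eta$ annihilates $\g_\C\cdot\hat u$ pointwise, so away from $Z$ it is a covector on $P/G$. At an injective point near an end, $\delta\oJ\,\partial_tv$ can be prescribed freely, and the usual cut-off argument shows that $\eta$ vanishes there. By unique continuation on $\Theta\setminus\{z_0\}$ we get $\eta=0$, and then $\nu=0$.

Now apply the Sard--Smale theorem in Floer's $C_\varepsilon$-space. For generic $\oJ_t$, the pairs $(\hat u,z_0)$ with $k(\hat u)=1$ and $\hat u(z_0)\in S$ form a manifold of dimension $\dim G+3-\operatorname{codim}S<\dim G$. Since $G$ acts freely on it, it is empty.
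\end{proof}

\section{Confinement}

\subsection{Deforming the almost complex structure}
Let $J$ be a tame complex structure on $T_xX$ and let $\kappa\geq0$. Write $X_{a+ib}=X_a+JX_b$ for $a,b\in\g$. The operator $H=i\kappa\operatorname{ad}_{\mu(x)}$ on $\g_\C$ is Hermitian. With $\phi(z)=(1-e^{-z})/z$, define
$$F(v)=v+X_{\zeta(v)},\qquad\zeta(v)=i\kappa\,\phi(H)\,d\mu(v).$$

\begin{lemma}\label{linear}
The map $F$ is invertible and $J^\kappa=F^{-1}JF$ is tame. Put $v'=J^\kappa v$ and $|v|_*^2=\omega(v,v')$. For $\kappa>0$ and every $v$ there are $\eta,\eta'\in\g$ such that $w=v+X_\eta$ satisfies $Jw=v'+X_{\eta'}$ and
\begin{align}
|v|_*^2&\geq\omega(w,Jw)+\kappa^{-1}|\eta|^2,\label{l1}\\
d\lambda(v,v')&\geq d\lambda(w,Jw),\label{l2}\\
\lambda(v)&=\lambda(w)-\kappa\langle\mu,d\mu(v')\rangle,\label{l3}\\
|\langle\mu,d\mu(v')\rangle|&\leq\kappa^{-1/2}|\mu|\,|v|_*.\label{l4}
\end{align}
\end{lemma}
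\begin{proof}
The case $\kappa=0$ is trivial, with $J^0=J$ and $w=v$. Let $\kappa>0$ and let $v,v'$ be any vectors with $F(v')=JF(v)$. Put $p=\kappa\,d\mu(v)$ and $p'=\kappa\,d\mu(v')$, and define
$$\tilde\eta=\eta+i\eta'=i\phi(H)(p+ip').$$
The equation $F(v)+JF(v')=0$ reads $(v+X_\eta)+J(v'+X_{\eta'})=0$, that is, $Jw=v'+X_{\eta'}$. Expanding $\omega(w,Jw)$ and using $d\mu(X_{\eta'})=[\eta',\mu]$, we get
\begin{align*}
\kappa\big(\omega(v,v')-\omega(w,Jw)\big)&=\langle p,\eta'\rangle-\langle p',\eta\rangle+\kappa\langle[\mu,\eta'],\eta\rangle\\
&=\big(\phi(H)^{-1}\tilde\eta,\tilde\eta\big)-\tfrac12(H\tilde\eta,\tilde\eta)\\
&=\big(\tfrac H2\coth\tfrac H2\,\tilde\eta,\tilde\eta\big)\ \geq\ |\tilde\eta|^2.
\end{align*}
If $F(v)=0$, we may take $v'=0$, and the inequality gives $w=0$, $\eta=0$ and so $v=0$. Thus $F$ is invertible. The inequality also proves \eqref{l1} and tameness. Since $\omega_b$ is basic, $\omega_b(v,v')=\omega_b(w,Jw)$, which gives \eqref{l2}.

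Finally $H\mu=0$, so $\langle\eta,\mu\rangle=-\langle p',\mu\rangle$. This gives \eqref{l3}, because $\lambda(X_\eta)=-\langle\mu,\eta\rangle$. Combined with \eqref{l1}, it gives \eqref{l4}.
\end{proof}

The construction is pointwise and equivariant, so $\kappa$ may be any invariant function. It preserves compatibility at points of $P$. Fix a background metric. For $x$ and $J$ in compact sets, \eqref{l1} gives
\begin{equation}\label{compare}
|w|\leq C|v|_*,\qquad|v|^2\leq C(1+\kappa)|v|_*^2,
\end{equation}
with $C$ independent of $\kappa$. For $J=\hJ_t$ and constant $\kappa$, the formula for the derivative of the exponential map gives $d\Phi_\kappa=\exp(i\kappa\mu(x))_*\circ F$. Hence, wherever $\hJ_t$ is tame, $\Phi_\kappa$ is a local diffeomorphism and
\begin{equation}\label{pull}
\hJ_t^{\,\kappa}=\Phi_\kappa^*\hJ_t.
\end{equation}

\subsection{The choice of structure}
Fix $\oJ_t$ and $E$. Choose $R$ as in Proposition \ref{hat}(3), so large that $L_0\cup L_1\subset\{\rho<R\}$ and $\hJ_t=\hJ$ on $\{r\geq R\}$. Choose $\delta_0>0$ such that the compact set
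$$U_0=\{\rho\leq R+9,\ |\mu|\leq\delta_0\}$$
lies in $U$, and such that $\hJ_t$ is tame and $|r-\rho|\leq1/4$ on $U_0$.

There are two further parameters, a small $\delta$ and a large $\kappa_0$. Constants $C$ may depend on the preceding choices, but not on $\delta$ or $\kappa_0$. Put
$$\sigma=\rho+\frac{|\mu|^2}{2\delta^2},\qquad A=\{\rho\leq R+3,\ |\mu|\leq\delta/2\},\qquad A'=\{\rho\geq R+2,\ \sigma\leq R+8\}.$$
Take an invariant cut-off function equal to $1$ on $A\cup A'$ and supported in
$$\{\sigma<R+5\}\cup\{\rho>R+1,\ \sigma<R+9\}.$$
On this set $|\mu|\leq C\delta$, so it lies in $U_0$ for small $\delta$. The Cayley transform identifies the tame structures at a point with a convex set. Use it and the cut-off function to interpolate between $J_C$ and $\hJ_t$. We obtain an invariant family $J'_t$, with values in a fixed compact set of tame structures over $U_0$, such that:
\begin{itemize}
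\item $J'_t=\hJ_t$ on $A\cup A'$, and $J'_t=J_C$ outside $U_0$;
\item $|J'_t-J_C|\leq C\delta$ on $\{\sigma\geq R+5\}$, by Proposition \ref{hat}(3).
\end{itemize}
Let $\kappa\geq0$ be an invariant function with compact support, equal to $\kappa_0$ on $A$ and to $\delta^{-2}$ on $\{R+5\leq\sigma\leq R+8\}$. The family $J_t=(J'_t)^\kappa$ is invariant and admissible.

\subsection{Area estimates}
Let $u$ be a $J_t$-strip of area at most $E$, and put $e=\omega(\partial_su,\partial_tu)$. Then $|du(\tau)|_*^2=e$ for every unit vector $\tau$. Let $h$ be an invariant function, and let $c>\max_{L_0\cup L_1}h$ be a regular value of $h\circ u$. The set $S_c=\{h\circ u\geq c\}$ is a compact surface in the interior of $\Theta$. Define
$$a(c)=\int_{S_c}e,\qquad\ell(c)=\int_{\partial S_c}\sqrt e,\qquad f(c)=\int_{\partial S_c}|\nabla(h\circ u)|.$$
If $\tau$ is the positive unit tangent of $\partial S_c$, then $i\tau$ points inward, so
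\begin{equation}\label{normal}
dh(J_t\,du(\tau))=|\nabla(h\circ u)|.
\end{equation}

\begin{lemma}\label{iso}
If $u(\partial S_c)\subset U_0$ and $\int_{\partial S_c}u^*\lambda\leq C\ell(c)$, then $a(c)\leq C'\ell(c)$, where $C'$ does not depend on $\delta$ or $\kappa_0$.
\end{lemma}
\begin{proof}
We first show that $\omega_b$ has integral zero over any disc with boundary in an orbit $G\cdot x$. The stabilizer $G_x$ has finitely many components. So, after passing to a branched cover of the disc and making a homotopy in the orbit, the boundary is $g(\theta)x$ for a loop $g$ in $G$. Join $x$ to $L_0$ by a path $x(\tau)$ and attach the cylinder $g(\theta)x(\tau)$, on which the basic form $\omega_b$ vanishes. The new disc has zero $\omega$-area by (RE). The form $\lambda$ vanishes on its boundary, which lies in an orbit of $\mu^{-1}(0)$. This proves the claim.

Cover $U_0$ by finitely many invariant tubular neighbourhoods of orbits. On each of them, the equivariant retraction onto the orbit gives a basic primitive $\beta$ of $\omega_b$. By the claim, if a disc has its boundary in this neighbourhood, the integral of $\omega_b$ over the disc is the integral of $\beta$ over the boundary.

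By \eqref{compare}, any fixed basic $1$-form satisfies $|\beta(v)|=|\beta(w)|\leq C|v|_*$ on compact sets. Apply this to the differentials of invariant cut-off functions subordinate to the cover. We find $\ell_0>0$ such that, when $\ell(c)\leq\ell_0$, each circle of $\partial S_c$ is mapped into a fixed compact part of one of the neighbourhoods. Now $S_c$ is a signed sum of the discs in $\Theta$ bounded by these circles. Hence $|\int_{S_c}u^*\omega_b|\leq C\ell(c)$, and
$$a(c)=\int_{S_c}u^*\omega_b+\int_{\partial S_c}u^*\lambda\leq C'\ell(c).$$
When $\ell(c)>\ell_0$ we simply have $a(c)\leq E\leq E\ell(c)/\ell_0$.
\end{proof}

\begin{lemma}\label{decay}
If $a\leq C\ell$ and $f\leq\varepsilon\ell$ for almost all $c\in[c_0,c_1]$, then
$$a(c_1)\leq E\exp\big(-(c_1-c_0)/(C\varepsilon)\big).$$
\end{lemma}
\begin{proof}
The coarea formula and the Cauchy--Schwarz inequality give $\ell^2\leq f\cdot(-a')$ almost everywhere. So $a\leq C\ell\leq C\varepsilon(-a')$. Since $a$ is nonincreasing, this inequality can be integrated.
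\end{proof}

\begin{lemma}\label{mono}
Suppose that $u$ passes through the centre of a small ball $B\subset U_0$ of radius $b$, disjoint from $L_0\cup L_1$, and that $\kappa\leq\kappa'$ on $B\cap u(\Theta)$. Then $\int_{u^{-1}(B)}e\geq b^2/(C(1+\kappa')^2)$.
\end{lemma}
\begin{proof}
Let $m(b)$ be the area of $u$ in the ball of radius $b$, measured with the background metric. By \eqref{compare}, $m\leq C(1+\kappa')\int e$. The isoperimetric inequality in a Darboux chart and the coarea formula give $\int e\leq C(m')^2$. Hence $m(b)\geq b^2/(C(1+\kappa'))$, and the claim follows.
\end{proof}

\subsection{Strips stay near the zero level}

\begin{prop}\label{confine}
For small $\delta$ there is $\kappa_*$ such that the following holds for all $\kappa_0\geq\kappa_*$. Every $J_t$-strip $u$ of area at most $E$ satisfies $\rho\circ u\leq R+5/2$ and $|\mu\circ u|<3\delta/8$. In particular it lies in the interior of $A$.
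\end{prop}
\begin{proof}
\emph{Step 1: $\sigma\circ u<R+7$.} This is a quantitative form of the integrated maximum principle of \cite{AS}. Take $h=\sigma$ and $c\in[R+5,R+6]$. Along $u(\partial S_c)$ we have $\kappa=\delta^{-2}$. Since $\rho$ is invariant and $|J'_t-J_C|\leq C\delta$,
$$\lambda(w)=-d\rho(J_Cw)=-d\rho(J_tv)+O(\delta)|v|_*.$$
So \eqref{l3} becomes $\lambda(v)=-d\sigma(J_tv)+O(\delta)|v|_*$, and \eqref{normal} gives
$$\int_{\partial S_c}u^*\lambda\leq-f+C\delta\ell.$$
Lemma \ref{iso} now gives $a\leq C\ell$. On $u(S_c)$, inequality \eqref{l2} and (GC) give
$$d\lambda(v,J_tv)\geq d\lambda(w,J'_tw)\geq-C\delta|v|_*^2.$$
By Stokes' theorem $\int_{\partial S_c}u^*\lambda\geq-C\delta a$. Therefore $f\leq C\delta(\ell+a)\leq C\delta\ell$, and Lemma \ref{decay} gives
$$a(R+6)\leq Ee^{-1/(C\delta)}.$$

Suppose that $\sigma(u(z))=R+7$. Since $|d\sigma|\leq C/\delta$ on $\{\sigma\leq R+8\}$, a ball of radius $\delta/C$ about $u(z)$ lies in $\{R+6<\sigma<R+8\}$. Lemma \ref{mono} gives $a(R+6)\geq\delta^6/C$. This is a contradiction for small $\delta$, whatever the value of $\kappa_0$. We fix such a $\delta$.

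\emph{Step 2: $\rho\circ u\leq R+5/2$.} By Step 1, $u$ lies in $U_0$, so $r\circ u$ is defined. Where $r\circ u>R+9/4$, the strip lies in $A'$, and $J_t=\hJ^\kappa$ there. Since $F(v)-v\in\g_\C\cdot x$, we have
$$\partial_su+\hJ\partial_tu=X_\alpha(u)$$
for a smooth $\g_\C$-valued function $\alpha$. Solve $g^{-1}\bar\partial g=-\alpha$ locally. Then $g\cdot u$ is $\hJ$-holomorphic, so $r\circ u=r\circ(g\cdot u)$ is subharmonic by Proposition \ref{hat}(3). On the boundary and at the ends, $r\circ u<R$. The maximum principle gives $r\circ u\leq R+9/4$, and the claim follows from $|r-\rho|\leq1/4$.

\emph{Step 3: $|\mu\circ u|<3\delta/8$.} Take $h=|\mu|$ and $c\in[\delta/8,\delta/4]$. By Step 2, $u(\partial S_c)\subset A$, where $\kappa=\kappa_0$. By \eqref{normal}, the last term of \eqref{l3} is nonpositive along $\partial S_c$. So $\int_{\partial S_c}u^*\lambda\leq C\ell$, and Lemma \ref{iso} gives $a\leq C\ell$. By \eqref{l4}, $f\leq\kappa_0^{-1/2}\ell$. Hence
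$$a(\delta/4)\leq E\exp(-\delta\sqrt{\kappa_0}/C).$$
If $|\mu\circ u|$ reached $3\delta/8$, Lemma \ref{mono} would give $a(\delta/4)\geq\delta^2/(C(1+\kappa_0)^2)$. This is impossible for large $\kappa_0$.
\end{proof}

\subsection{Comparison with the complexification}

\begin{prop}\label{bij}
For $\kappa_0\geq\kappa_*$, the map $u\mapsto\Phi_{\kappa_0}\circ u$ is a $G$-equivariant bijection from the $J_t$-strips in $X$ of area at most $E$ to the $\hJ_t$-strips in $\hX$ of area at most $E$. It preserves limits, area, index and regularity.
\end{prop}
\begin{proof}
Each $\Phi_\kappa$ is a local diffeomorphism near $A$, and is the identity on $\mu^{-1}(0)$. By Proposition \ref{confine} and \eqref{pull}, $\Phi_{\kappa_0}\circ u$ is a strip in $\hX$ with the same limits and an isomorphic linearized operator.

Let $\hat u$ be any strip in $\hX$, and let $v=\pi\hat u$. The maximum principle gives $r\circ\hat u\leq R$. A \emph{$\kappa$-lift} of $\hat u$ is a map $u_\kappa:\Theta\to A$ which agrees with $\hat u$ on $\partial\Theta$, has the same limits, and satisfies $\Phi_\kappa\circ u_\kappa=\hat u$. It is a strip for $\hJ_t^{\,\kappa}$, and it is unique because $\Theta$ is connected.

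\emph{Lifts exist for large $\kappa$.} For $\delta'\leq\delta/2$, consider the compact set
$$B=\{x\in U_0:\ |\mu|\leq\delta',\ r\leq R+1\}\subset A.$$
The map $\Phi_\kappa$ preserves $r$. By Proposition \ref{hat}(4), for large $\kappa$ the set $\Phi_\kappa(\partial B)$ therefore misses the closure $K$ of $\hat u(\Theta)$. So $B\cap\Phi_\kappa^{-1}(K)\to K$ is a finite covering. Its pull-back to the disc $\Theta\cup\{\pm\infty\}$ has a tautological section over the boundary, and this section extends over the disc. We obtain $u_\kappa$, and $\mu\circ u_\kappa\to0$ uniformly as $\kappa\to\infty$.

\emph{They have the area of $\hat u$.} In the locally free case, retract $u_\kappa$ onto $\mu^{-1}(0)$ along the fibres of $\pi$. This shows that $\omega(u_\kappa)=\int v^*\omega_{\rm red}$.

In the Stein case, choose small discs $\Delta_i$ about the points of $\hat u^{-1}(Z)$. For large $\kappa$ we have $u_\kappa(\Delta_i)\subset U_1$. The rest of $u_\kappa$ lies in a thin tubular neighbourhood of a compact subset of $P$, and we retract it onto $P$ along the fibres of $\pi$. On $U_1$ the form $\omega$ has the primitive $-d\rho_N\circ J_N$, so
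$$\omega(u_\kappa)=\int_{\Theta\setminus\bigcup\Delta_i}v^*\omega_{\rm red}-\sum_i\int_{\partial\Delta_i}v^*(d\overline\rho_N\circ\oJ).$$
The function $\overline\rho_N\circ v$ is continuous on $\Delta_i$ and subharmonic away from the centre. It is thus subharmonic, and its Laplacian has no atom. So the $i$th boundary term, with its sign, is the integral of $v^*\omega_{\rm red}$ over the punctured disc. Again $\omega(u_\kappa)=\operatorname{area}(\hat u)$.

\emph{Lifts persist.} Suppose that a lift of area at most $E$ exists for one value of $\kappa\geq\kappa_*$. Move it by the flow, in the time variable $\kappa$, of the vector field $-(d\Phi_\kappa)^{-1}\partial_\kappa\Phi_\kappa$. This field vanishes on $\mu^{-1}(0)$, so the flow produces lifts of constant area for as long as they stay in $A$. Such a lift is a $J_t$-strip for the parameter $\kappa_0=\kappa$, so by Proposition \ref{confine} it never reaches $\partial A$. Hence the lift exists for all $\kappa\geq\kappa_*$.

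Letting $\kappa$ increase from $\kappa_0$ shows that our map preserves area. Letting it decrease to $\kappa_0$ shows that the map is onto. Injectivity is the uniqueness of lifts.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Arbitrary singularities}
Let $\widehat C$ be the free $\Lambda_0$-module on $\oL_0\cap\oL_1$. Let its differential count the strips of index $1$ in $\hX$ modulo $G\times\R$, with weight $T^{\operatorname{area}}$.

\begin{theorem}\label{stack}
Assume (RE), (GC), (F), (K) and $\oL_0\pitchfork\oL_1$. Let $\oJ_t$ be such that all strips in $\hX$ are regular. Then $\widehat C$ is a well-defined complex, and $FH^G_*(L_0,L_1;\Lambda_0)\cong H(\widehat C)$.
\end{theorem}
\begin{proof}
Given $E$, choose $J_t$ as in Proposition \ref{bij}. It satisfies the hypothesis of Proposition \ref{orbit}, and $\widehat C/E=Q$. So the differential of $\widehat C$ has finitely many terms of area at most $E$, its square vanishes modulo $T^E$, and
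$$H(\widehat C/E)\cong H(FC^G/E).$$
The complex $\widehat C$ does not depend on $E$. Lemma \ref{alg}(2) concludes the proof.
\end{proof}

\subsection{Counting lifts}
Now assume (S). Over a neighbourhood of a point of $D_n$, the slice theorem models $\hX$ on $\GC\times_{(G_x)_\C}(\C^n\times\C^m)$, with
$$\pi(x_1,\dots,x_n,y)=(x_1\cdots x_n,y).$$
Let $\hX^\circ$ be the union of $\GC\times_GP$ and of the points of these models at which at most one $x_i$ vanishes. The group $\GC$ acts freely on $\hX^\circ$. The map $\pi:\hX^\circ\to Y^+$ is a holomorphic submersion, and the kernel of its differential is tangent to the orbits. There is one orbit over each point of $P/G$, and there are $n$ orbits over each point of $D_n$.

The complement $W$ of $\hX^\circ$ consists locally of the exceptional vectors and of the points at which two coordinates $x_i$ vanish. In the Stein case, (S) shows that $W$ is an invariant analytic set of complex codimension at least $2$, and we stratify it by its iterated singular loci. In the locally free case we stratify it by orbit types. Choose $\oJ_t$ as in Lemma \ref{trans}. Then every strip of index $1$ lies in $\hX^\circ$.

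\begin{lemma}\label{count}
Let $v$ be a strip in $Y^+$. For $z\in\Theta$, let $n(z)$ be the type of $v(z)$. Modulo $G$, there are exactly $\prod_zn(z)$ strips in $\hX^\circ$ over $v$. Each has the same index and area as $v$, and $v$ is regular.
\end{lemma}
\begin{proof}
The set of $z$ with $n(z)>1$ is finite and lies in the interior. At each such $z$, choose one of the $n(z)$ orbits over $v(z)$. Near $z$ write $v=(v_1,y)$. The $i$th choice is realized by the local lift with $x_i=v_1$ and all other $x_j$ equal to $1$. So a system of choices defines a smooth principal $\GC$-bundle over $\Theta$, and every lift of $v$ to $\hX^\circ$ is a section of exactly one of these bundles.

Since $\Theta$ and $\GC/G$ are contractible, each bundle has a smooth section $p$ which takes values in $P$ near the boundary and on the ends, and converges exponentially. As $v$ is holomorphic, $\partial_sp+\hJ_t\partial_tp=X_\alpha(p)$ for an exponentially decaying $\alpha$. The section $g\cdot p$ is a strip exactly when $g^{-1}\bar\partial g=-\alpha$ and $g(\partial\Theta)\subset G$. By Lemma \ref{dirichlet} there is one solution modulo $G$.

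For a lift $\hat u$, the linearized operators are compatible with the exact sequence
$$0\to\g_\C\to\hat u^*T\hX\to v^*TY^+\to0.$$
On the first term the operator is $\bar\partial$, which is onto and has index $\dim G$. So $k(\hat u)$ is the index of $v$, and the regularity of $\hat u$ implies that of $v$. The areas agree by definition.
\end{proof}

\subsection{Finishing the proof}
Suppose first that $\oL_0\pitchfork\oL_1$. By Lemma \ref{count}, the differential of $\widehat C$ is a sum over the strips $v$ of index $1$ in $Y^+$, each counted $\prod_zn(z)$ times. Every such $v$ has a lift, so only finitely many have area below a given bound. The product is odd exactly when $v$ lies in $Y$. Thus $\widehat C=FC(Y)$, and Theorem \ref{stack} gives the result.

Now let the intersection be clean, and take Hamiltonians on $P/G$ as in Section \ref{sec:reduced}. Pull them back to $P$ and extend them to invariant compactly supported functions on $X$ which tend uniformly to $0$. The resulting maps $\varphi_\nu$ preserve $\mu^{-1}(0)$ and $P$, so the pairs $(L_0,\varphi_\nu L_1)$ satisfy our hypotheses. By the transverse case,
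$$FH_*(Y;\oL_0,\varphi_\nu\oL_1;\Lambda_0)\cong FH^G_*(L_0,\varphi_\nu L_1;\Lambda_0).$$
By (E3) and Lemma \ref{alg}(3), the right-hand side converges to $FH^G_*(L_0,L_1;\Lambda_0)$. The limit therefore exists, is independent of all choices, and is the equivariant Floer homology. \qed

\section{Additional remarks}

\subsection{Conic bundles of any rank}
Let $B$ be a smooth affine variety, and let $f_1,\dots,f_m$ cut out a simple normal crossing divisor $D$. The torus $G=(S^1)^m$ acts on
$$X=\{x_iy_i=f_i,\ i=1,\dots,m\}\subset\C^{2m}\times B,$$
with weights $(1,-1)$ on each pair $(x_i,y_i)$. The exceptional vectors lie over the crossings of $D$, and they have codimension $2$. All other points over $D$ are of type $2$, so $Y=B\setminus D$. For closed Lagrangians in $B\setminus D$ whose preimages satisfy (RE), Theorem \ref{main} gives
$$FH^G_*(L_0,L_1;\Lambda_0)\cong FH_*(B\setminus D;\oL_0,\oL_1;\Lambda_0).$$
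This is the isomorphism predicted for these objects by \cite[Conjecture A]{LS}, in characteristic two.

\subsection{The odd divisors are needed}
Let the diagonal torus of $SU(n)$, $n\geq2$, act on
$$X=\{x_1\cdots x_n=z-1\}\subset\C^n\times\C^*.$$
The reduction is $\C^*$, and $D_n=\{1\}$. Let $\oL_0,\oL_1\subset\C^*\setminus\{1\}$ be embedded loops which are not contractible in $\C^*$. Their preimages satisfy (RE): the boundary of any disc is homotopic in $L_j$ to a loop in an orbit, and the primitive of $\omega$ vanishes on such a loop.

Choose the loops to meet in two points and to bound two bigons of the same area $a$, exactly one of which contains $z=1$. Then
$$FH^G_*(L_0,L_1;\Lambda_0)\cong\begin{cases}\Lambda_0/T^a&n\text{ even},\\ \Lambda_0^2&n\text{ odd}.\end{cases}$$
Counting strips in the free locus gives $\Lambda_0/T^a$ for every $n$. So Theorem \ref{main} would be false with $P/G$ in place of $Y$.

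\subsection{Limits of the method}
The confinement uses (RE), and we make no claim for monotone Lagrangians. Nor do we treat Lagrangians which meet $\Sigma$. Finally, our isomorphism is obtained from its truncations through Lemma \ref{alg}, and we have not compared it with the quilt map of \cite{SC} when $\Sigma=\emptyset$.

\begin{thebibliography}{CHLL}

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[Caz]{Caz} G. Cazassus, \emph{Equivariant Lagrangian Floer homology via cotangent bundles of $EG_N$}, J. Topol. 17 (2024); arXiv:2202.10097.

\bibitem[Che]{Che} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem[CHLL]{CHLL} D. Choa, J. Hu, S.-C. Lau and Y.-L. L. Li, \emph{Equivariant partially wrapped Fukaya categories on Liouville sectors}, arXiv:2512.24382.

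\bibitem[DF]{DF} A. Daemi and K. Fukaya, \emph{Atiyah--Floer conjecture: a formulation, a strategy to prove and generalizations}, arXiv:1707.03924.

\bibitem[Don]{Don} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995).

\bibitem[GS]{GS} A. R. Gaio and D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. 3 (2005).

\bibitem[Hei]{Hei} P. Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. 289 (1991).

\bibitem[HL]{HL} P. Heinzner and F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem[Kim]{Kim} Y. Kim, \emph{Holomorphic disks and GIT quotients}, arXiv:2605.17298.

\bibitem[LLL]{LLL} S.-C. Lau, N.-C. C. Leung and Y.-L. L. Li, \emph{Equivariant Lagrangian correspondence and a conjecture of Teleman}, arXiv:2312.13926.

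\bibitem[LS]{LS} Y. Lekili and E. Segal, \emph{Equivariant Fukaya categories at singular values}, arXiv:2304.10969.

\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[SC]{SC} J. Sampietro Christ, \emph{Equivariant Floer homology is isomorphic to reduced Floer homology}, arXiv:2505.02647.

\bibitem[Sch]{Sch} F. Schm\"aschke, \emph{Abelianization and Floer homology of Lagrangians in clean intersection}, thesis, Universit\"at Leipzig, 2016.

\bibitem[Sja]{Sja} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995).

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).

\bibitem[Woo]{Woo} C. Woodward, \emph{Gauged Floer theory of toric moment fibers}, Geom. Funct. Anal. 21 (2011).

\end{thebibliography}
\end{document}
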